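\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newcommand{\Fun}{{\rm Fun}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SU}{{\rm SU}}
\newcommand{\GU}{{\rm GU}}
\newcommand{\GO}{{\rm GO}}
\newcommand{\Op}{{\rm O}_p}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}

\title[Non-linear actions with polynomial invariants]{Modular reflection groups and non-linear\\ actions with polynomial invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be algebraically closed of characteristic $p>0$. Fleischmann and Woodcock showed that abelian and $p$-elementary groups act faithfully on polynomial rings in logarithmically many variables with polynomial invariants. We determine all groups with such an action among those having no symplectic, unitary or orthogonal composition factor in characteristic $p$ (nor ${\rm PSU}_4(3)$ if $p=2$), with the same bound on the number of variables. For the classical groups generation by reflections does not suffice. If $p$ is odd and $\Op(G)=1$ we give an exact criterion, apart from three families of unitary groups, in terms of the freeness of an explicit graded module. Every finite Coxeter group has such an action in every characteristic, whereas for odd $q=p^e$ the group $\Sp_{2m}(q)$ has one if and only if $m\le2$.
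\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and $G\ne1$ a finite group. An element $s\in\GL(V)$ of finite order is a \emph{reflection} if $(s-1)V$ is a line; a vector spanning this line is a \emph{root} of $s$. By a theorem of Serre \cite{Se1}, a linear group with polynomial invariants is generated by reflections. In the modular case the converse fails. The irreducible exceptions were listed by Kemper and Malle \cite{KM}, and their criterion by point stabilizers has recently been proved for all linear groups by Chen \cite{Ch}.

Non-linear actions are much more flexible, which leads to the following

\begin{df}
The group $G$ is of {\bf polynomial type} (of {\bf regular type}) if it acts faithfully by $k$-algebra automorphisms on a polynomial ring, such that the ring of invariants is a polynomial ring (a regular ring).
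\end{df}

Fleischmann and Woodcock proved that abelian and $p$-elementary groups are of polynomial type, in at most $\log_r|G|$ variables, where $r$ is the least prime divisor of $|G|$ (\cite{FW2} Theorem 0.7). They left the case of an arbitrary finite group open. To describe our results on this problem we need some terminology.

\begin{df}
A {\bf reflection datum} for $G$ consists of a faithful semisimple module $V$ for $G/\Op(G)$ and a normal subgroup $N\unlhd G/\Op(G)$ of $p$-power index, which is generated by reflections of $V$.
\end{df}

In that case $V=V^N\oplus\bigoplus V_i$ and $N=\prod N_i$ with irreducible reflection groups $N_i\le\GL(V_i)$, the \emph{components} of the datum. We call a component \emph{classical} if, for some power $q$ of $p$, it is one of the groups
$$\Sp_n(q)\ \ (n\ge4),\qquad \SU_n(q)\le N_i\le\GU_n(q),\quad \Omega^\epsilon_n(q)<N_i\le\GO^\epsilon_n(q)\ \ (n\ge3)$$
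on its natural module. Let $\mathcal C_p$ consist of the non-abelian composition factors of these groups, together with ${\rm PSU}_4(3)$ if $p=2$.

\begin{thm}\label{A}
Every group of regular type has a reflection datum. If $G$ has no composition factor in $\mathcal C_p$, for example if $G$ is $p$-solvable, then the following are equivalent:
\begin{enumerate}
\item $G$ is of polynomial type, in at most $\log_r|G|$ variables;
\item $G$ is of regular type;
\item $G$ has a reflection datum.
\end{enumerate}
\end{thm}

This contains the theorem of Fleischmann and Woodcock. One might hope to remove the hypothesis on composition factors, but that is impossible:

\begin{thm}\label{B}
\begin{enumerate}
\item Every finite Coxeter group is of polynomial type, for every $p$.
\item Let $p$ be odd and $q$ a power of $p$. Then $\Sp_{2m}(q)$ is of polynomial type for $m\le2$. The reflection groups $\Sp_{2m}(q)$, $m\ge3$, and $\SU_n(q)$, $n\ge6$, are not of regular type.
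\item For $p=2$ the group $W(E_8)/\{\pm1\}$ is not of regular type.
\end{enumerate}
\end{thm}

By (1) and (3), being of polynomial type is in general not a property of $G/\Op(G)$ alone. Our main result identifies what is needed, beyond reflections, when $\Op(G)=1$.

Let $N\le\GL(V)$ be finite and $S=\Sym(V)$. A \emph{mirror system} is a conjugation-stable set $\R$ of cyclic subgroups which generates $N$, each generated by a reflection, with pairwise non-proportional roots. For $R\in\R$ choose $u\in V\setminus V^R$ and define $\eta_R:R\to S$ by $\eta_R(s)=su-u$; this function is unique up to a scalar. We set
$$Z(\R):=\{z:N\to S\ |\ (s\mapsto z(sg))\in S[\eta_R]\ \text{ for all }R\in\R,\ g\in N\}$$
and call $\R$ \emph{free} if $Z(\R)$ is a free $S$-module. This can be decided by a finite computation. If $R=\langle s\rangle$ has order two and root $f$, the condition on $z$ reads $z(sg)\equiv z(g)\bmod f$.

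\begin{thm}\label{C}
Let $p$ be odd and $\Op(G)=1$. Assume that $G$ has no composition factor ${\rm PSU}_n(p^e)$ with $3\le n\le5$ and $e\ge2$. Then the following are equivalent:
\begin{enumerate}
\item $G$ is of polynomial type, in at most $\log_r|G|$ variables;
\item $G$ is of regular type;
\item $G$ has a reflection datum in which every classical component is $\Sp_4(q)$, or is isomorphic to a Coxeter group, or has a free mirror system.
\end{enumerate}
For odd $p$ the implication (3) $\Rightarrow$ (1) holds for all finite groups.
\end{thm}

This is not yet a list of all groups of polynomial type. We have not evaluated the freeness condition for the orthogonal and the remaining unitary groups, and outside the hypotheses of Theorems \ref{A} and \ref{C} we have no exact criterion.

For Weyl groups, $Z(\R)$ is the dual of the nil Hecke ring of Kostant and Kumar \cite{KK}, in the description of \cite{GKM}. The idea that at bad primes one should replace the group by its divided difference operators is due to Kac and Peterson \cite{KP}; see also \cite{HS}. We combine it with the dehomogenized regular representation of \cite{FW1,FW2}.

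The paper is organized as follows. Section 1 deals with extensions by $p$-groups. In Section 2 we construct actions from free modules such as $Z(\R)$. In Section 3 we extract a reflection datum from an arbitrary action, and in Section 4 we show that freeness is necessary and can fail. The three theorems are proved in Section 5.

{\bf Notation}: Groups act on the left, and the variables of a graded polynomial ring have positive degrees. If $G$ acts on $A$, then $\Fun(G,A)$ is the $A$-algebra of all functions $G\to A$, and $\theta:A\to\Fun(G,A)$ is given by $\theta(a)(g)=ga$. If $y$ is a vector, $y^{(q)}$ is obtained by raising its entries to the $q$-th power.

\section{Extensions by $p$-groups}

The first lemma adapts the use of additive polynomials in the theory of generic Galois extensions (compare \cite{Sa}).

\begin{lemma}\label{below}
Let $P\unlhd G$ be a $p$-group. If $G/P$ is of polynomial type in $n\ge0$ variables, then so is $G$ in at most $n+\log_p|P|$ variables.
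\end{lemma}
\begin{proof}
By induction we can assume that $P\ne1$ is elementary abelian. Let $H=G/P$ act on $A$ as required and let $K={\rm Quot}(A)$. By the normal basis theorem $K$ is a free $\FF_pH$-module of infinite rank. Hence $P$ embeds equivariantly in $K$, and since $H^2(H,K)=0$ the embedding extends to a cocycle $c:G\to K$. Then $gt=t+c(g)$ defines a faithful action on $K[t]$.

The polynomial $\nu(t)=\prod_{v\in P}(t+c(v))$ is additive with coefficients in $K^H$. So $g\mapsto g\nu-\nu$ is a cocycle of $H$ with values in $K$, and $\nu-a$ is invariant for some $a\in K$. Choose $0\ne b\in A^H$ with $ba\in A$ and $bc(G)\subseteq A$. Then $G$ acts on $A[bt]$, and the invariant $\tau=b^{|P|}(\nu-a)\in A[bt]$ is monic of degree $|P|$ in $bt$. It follows that $A[bt]^P=A[\tau]$ and $A[bt]^G=A^H[\tau]$.
\end{proof}

\begin{lemma}\label{above}
Let $N\unlhd G$ have index $p^m$. Let $G$ act by graded automorphisms on a polynomial ring $A$ in $n$ variables, with $N$ faithful and $A^N$ polynomial. Then $G$ is of polynomial type in $n+m$ variables.
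\end{lemma}
\begin{proof}
By \cite{FW1} (see \cite{FW2} Theorem 1.2), $G/N$ acts on a polynomial ring $U$ in $m$ variables which is a Galois extension of a polynomial ring $C_0$. The action of $G$ on $A\otimes U$ is faithful. Grade $C=(A\otimes U)^G$ by the degree in $A$. Galois descent gives $C\otimes_{C_0}U=A^N\otimes U$, so the homogeneous components of $C_+/C_+^2$ are projective over $C_0$, and hence free by the Quillen--Suslin theorem. Homogeneous lifts of bases are polynomial generators after the faithfully flat extension $C_0\le U$. Therefore they are polynomial generators of $C$ over $C_0$.
\end{proof}

A faithful graded action on a polynomial ring with polynomial invariants will be called a \emph{graded model} of the group.

\begin{lemma}\label{small}
If $\Op(N)=1$ and $N$ has a graded model, then it has one in at most $\log_2|N|$ variables.
\end{lemma}
\begin{proof}
Take a graded model $A$ with the least number $n$ of variables, and homogeneous generators $b_1,\dots,b_n$ of $A^N$. Suppose that $b_1\notin A_+^2$. Then $A/(b_1)$ is a polynomial ring. A $p'$-element which is trivial on it is trivial on all $(b_1^j)/(b_1^{j+1})$, hence on $A$. So the kernel of the action is a normal $p$-subgroup and therefore trivial. Since $A/(b_1)$ is free of rank $|N|$ over $k[b_2,\dots,b_n]$, it is a smaller graded model, a contradiction. Thus all $b_i\in A_+^2$, and $|N|=\dim_kA/(b_1,\dots,b_n)\ge2^n$.
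\end{proof}

\section{Orders and their dehomogenizations}

Let $N$ act linearly, not necessarily faithfully, on $V$ and let $S=\Sym(V)$. For $z\in\Fun(N,S)$ define
$$z^\sharp(g,h):=(gz)(h):=g(z(g^{-1}h)).$$

\begin{df}
An {\bf order} is a graded $S$-subalgebra $Z\le\Fun(N,S)$, free of rank $|N|$, such that $Z_0=k$ and $z^\sharp\in Z\otimes_SZ\le\Fun(N\times N,S)$ for all $z\in Z$.
\end{df}

Then $N$ acts semilinearly on $Z$, and hence on the dehomogenization
$$D(Z):=\Sym_S(Z)/(1_Z-1).$$

\begin{thm}\label{model}
If $Z$ is an order, then $D(Z)$ is a graded model of $N$.
\end{thm}
\begin{proof}
Choose a homogeneous basis $1,z_1,\dots,z_m$ of $Z$ with $z_j(1)=0$. The $z_j$ have positive degree, and $A:=D(Z)=S[t_1,\dots,t_m]$, where $t_j$ is the image of $z_j$. The formula $\iota(z)(g)=z^\sharp(g,1)$ defines a ring involution of $Z$ with $\iota_{|S}=\theta_{|S}$. Expanding $z_j^\sharp$ we obtain
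$$\theta(t_j)=\iota(z_j)+\sum_ic_{ij}t_i\quad\text{with }c_{ij}\in Z.$$
Thus $A\cdot\theta(A)$ is a graded subalgebra of $A\otimes_SZ=Z[t_1,\dots,t_m]$. It contains the $t_i$, and modulo the $t_i$ it contains $\iota(S)$ and the $\iota(z_j)$, which generate $Z$. By induction on the degree,
\begin{equation}\label{galois}
A\cdot\theta(A)=A\otimes_SZ\le\Fun(N,A).
\end{equation}
In particular the action is faithful. By the graded Nakayama lemma there are $a_0,\dots,a_m\in A$ such that the $\theta(a_i)$ form an $A$-basis of (\ref{galois}). So for $a\in A$ there are unique $b_i\in A$ with $ga=\sum b_i\,ga_i$ for all $g\in N$. Applying $h\in N$ to these equations, uniqueness gives $b_i\in A^N$. Hence the $a_i$ are a basis of $A$ over $A^N$. Therefore $A^N$ is regular and, being graded, a polynomial ring.
\end{proof}

\begin{lemma}\label{newton}
Let $R=\langle s\rangle$ of order $m$ act on a $k$-domain $A$, and let $0\ne f\in A$ satisfy $(s-1)A\subseteq fA$ and $sf=\zeta f$. Assume that $\zeta\in k^\times$ has order $m$, or that $\zeta=1$ and $m=p$. Put $\eta(s^j)=(1+\zeta+\dots+\zeta^{j-1})f$. Then $\theta(A)\subseteq A[\eta]\le\Fun(R,A)$. The $A$-module $A[\eta]$ is free, and it equals $\Fun(R,A)$ after inverting $f$.
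\end{lemma}
\begin{proof}
Any two of the nodes $\eta_j=\eta(s^j)$, $0\le j<m$, differ by an element of $k^\times f$, which gives the last sentence. Moreover $s(\eta_j-\eta_i)=\eta_{j+1}-\eta_{i+1}$. Hence the divided differences of $\theta(a)$ at $\eta_0,\dots,\eta_j$ satisfy $a_0=a$ and $a_j=(sa_{j-1}-a_{j-1})/\eta_j\in A$. Now use Newton's interpolation formula.
\end{proof}

\begin{prp}\label{free}
If $\R$ is a free mirror system, then $Z=Z(\R)$ is an order.
\end{prp}
\begin{proof}
Clearly $Z$ is a graded $N$-stable subalgebra of rank $|N|$. Its elements of degree zero are constant on all cosets $Rg$, hence constant. As $Z\otimes_SZ$ is free, the condition on $z^\sharp$ can be checked at the primes $\mathfrak p$ of height one. If $\mathfrak p$ contains no root of $\R$, then $Z_{\mathfrak p}=\Fun(N,S_{\mathfrak p})$. Otherwise $\mathfrak p$ is generated by the root of a unique $R\in\R$, and $Z_{\mathfrak p}$ is a product of copies of $S_{\mathfrak p}[\eta_R]$, one for each coset.

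Fix $g,h\in N$ and put $z'(s)=(gz)(sh)$ for $s\in R$. Then $z'\in S[\eta_R]$ and $z^\sharp(sg,s'h)=z'^\sharp(s,s')$. The map $\sharp$ is a ring homomorphism with $\eta_R^\sharp=1\otimes\eta_R-\eta_R\otimes1$ and $a^\sharp=\theta(a)\otimes1$ for $a\in S$. So the claim follows from Lemma \ref{newton}.
\end{proof}

\begin{prp}\label{coxeter}
Every finite Coxeter group $W$ has a graded model.
\end{prp}
\begin{proof}
Let $\mathfrak o$ be the ring of integers of a real number field over which the geometric representation is defined, and $S_{\mathfrak o}$ the polynomial ring over $\mathfrak o$ in the simple roots. The positive roots are pairwise non-associated primes of $S_{\mathfrak o}$. Let $Z_{\mathfrak o}$ consist of the functions $z:W\to S_{\mathfrak o}$ with $z(s_\beta w)\equiv z(w)\bmod\beta$ for all $w$ and all roots $\beta$. We recall why it is free (compare \cite{KK}).

For a simple reflection $s$ put $(\partial_sz)(w)=(z(ws)-z(w))/w(\alpha_s)$. This operator preserves $Z_{\mathfrak o}$: if $w(\alpha_s)=\pm\beta$, then $\partial_sz$ has the same value at $w$ and $s_\beta w$, and otherwise numerators and denominators agree modulo $\beta$ and the latter are non-zero. Let $\pi_v$ be the product of the $\beta>0$ with $\ell(s_\beta v)<\ell(v)$. Start with the function supported at the longest element $w_0$ with value $\pi_{w_0}$, and apply the $\partial_s$. This gives homogeneous $z_v\in Z_{\mathfrak o}$ with $z_v(v)=\pi_v$, vanishing at all other $w$ with $\ell(w)\le\ell(v)$. If $v$ is a shortest element in the support of $z\in Z_{\mathfrak o}$, then $\pi_v$ divides $z(v)$. Hence the $z_v$ form a basis.

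The proof of Proposition \ref{free} applies over the normal ring $S_{\mathfrak o}$ and gives $Z_{\mathfrak o}^\sharp\subseteq Z_{\mathfrak o}\otimes Z_{\mathfrak o}$. Choose a homomorphism $\mathfrak o\to k$. Each root is conjugate to a variable, so no $\pi_v$ maps to zero. Thus $Z_{\mathfrak o}\otimes_{\mathfrak o}k$ embeds in $\Fun(W,S_{\mathfrak o}\otimes_{\mathfrak o}k)$ and is an order.
\end{proof}

The next argument is that of Springer \cite{Sp}, applied to a graded model.

\begin{prp}\label{springer}
The complex reflection groups $G_{31}$ (for $p\ne2$) and $G_{32}$ (for $p\ne2,3$) have graded models.
\end{prp}
\begin{proof}
They are the centralizers $C$ in $W=W(E_8)$ of elements $w$ with $w^2+1=0$ and $w^2+w+1=0$, respectively \cite{Sp}. Let $\zeta\in k$ be an eigenvalue of $w$. Let $X$ be the spectrum of the model of Proposition \ref{coxeter} and $Y=X/W$; the grading lets $k^\times$ act on both. Let $X'$ and $Y'$ be the fixed loci of $\zeta^{-1}w$ and of $\zeta$. They are affine spaces, because a graded automorphism of order prime to $p$ is diagonal in suitable variables. On $X$ these variables can be chosen to include a basis of $V$.

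The elements of $V$ vanishing on $X'$ therefore form an eigenspace of $w$. This space is totally isotropic, so it contains no root. By (\ref{galois}), $W$ acts freely where no root vanishes. Hence the finite map $X'\to Y'$ is generically \'etale, and so surjective. If $x$ has trivial stabilizer and $x,gx\in X'$, then $g\in C$. Thus $C$ is faithful on $X'$ and the map has degree $|C|$, which gives $Y'=X'/C$.
\end{proof}

\begin{prp}\label{sp4}
The group $G=\Sp_4(q)$ has a graded model in five variables.
\end{prp}
\begin{proof}
Let $x$ be the vector of variables of $S=k[x_1,\dots,x_4]$ and $\omega$ the symplectic form. We use the invariants $\xi_i=\omega(x,x^{(q^i)})$ and the Dickson invariants $c_i$, defined by $x^{(q^4)}=\sum_{i=0}^3c_ix^{(q^i)}$ (see \cite{Be} Chapter 8). Pairing with $x^{(q)}$ gives $\xi_3^q=-c_0\xi_1+c_2\xi_1^q+c_3\xi_2^q$. Up to sign $c_0$ is the $(q-1)$-st power of the Pfaffian $\xi_1^{q^2+1}-\xi_2^{q+1}+\xi_1^q\xi_3$. Hence
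$$\xi_3^q=\alpha\xi_1^q+\beta\xi_2^q\quad\text{with }\alpha,\beta\in S^G,\quad\alpha\equiv c_2,\ \beta\equiv c_3\bmod\xi_1.$$
The zero set of $\xi_1,\xi_2$ is the union of the $(q+1)(q^2+1)$ rational totally isotropic planes. By B\'ezout's theorem the complete intersection $(\xi_1,\xi_2)$ is radical, so $\xi_3=a\xi_1+b\xi_2$ with homogeneous $a,b$. Therefore $ga-a=-h(g)\xi_2$ and $gb-b=h(g)\xi_1$ for a cocycle $h:G\to S$ of degree $q^3-q^2-q-1$.

Adjoin a variable $t$ of this degree with $gt=t+h(g)$. Then
$$\tilde a=a+t\xi_2,\qquad\tilde b=b-t\xi_1,\qquad\tau=(\tilde a^q-\alpha)/\xi_2^q=(\beta-\tilde b^q)/\xi_1^q$$
are invariants in $S[t]$, and $\tau\in t^q+S_+$. At a common zero of $\xi_1,\xi_2,\tilde a,\tilde b,\tau$ we get $c_2=c_3=0$, and also $c_0=c_1=0$ since $x$ lies in a rational plane. So $x=0$ and $t=0$. These five invariants thus form a system of parameters, over which $S[t]$ has rank $(q+1)(q^2+1)(q^3-q)(q^3-q^2)q=|G|$. Hence they generate $S[t]^G$.
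\end{proof}

\section{From non-linear actions to reflection data}

In this section and the next, $G$ acts faithfully on a polynomial ring $A$ and $A^G$ is regular. For a prime element $f\in A$ let
$$I_f:=\{s\in G\ |\ (s-1)A\subseteq fA\},$$
and let $\F$ be the finite set of primes, up to scalars, with $I_f\ne1$. We use two known facts. By purity of the branch locus, the stabilizer $G_x$ of a closed point $x$ is generated by the $I_f$ with $f(x)=0$ \cite{Se1}. For a prime $\ell\ne p$, every $\ell$-subgroup of $G$ fixes a point (\cite{Se2} Theorem 1.2).

For $a\in A$ put $\delta(a):=\max_{g\in G}\deg(ga)$.

\begin{lemma}\label{degree}
Let $s\in I_f$. If $\delta(a)\le\delta(f)$, then $sa-a\in kf$. If $\delta(a)<\delta(f)$, then $sa=a$.
\end{lemma}
\begin{proof}
Write $sa-a=fh$ and choose $g$ with $\deg(gf)=\delta(f)$. Then $\deg(gh)\le\delta(a)-\delta(f)$.
\end{proof}

Let $U_d$ be the $G$-module spanned by the $f\in\F$ with $\delta(f)=d$, and let $N^{(d)}\unlhd G$ be generated by their groups $I_f$. Let $V^{(d)}$ be the direct sum of those factors of a composition series of $U_d$ on which $N^{(d)}$ acts non-trivially. Put $V=\bigoplus_dV^{(d)}$.

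\begin{thm}\label{datum}
The module $V$ and the image $N$ of $\langle I_f\ |\ f\in\F\rangle$ form a reflection datum for $G$. Each element of each $I_f$ acts on $V$ trivially or as a reflection.
\end{thm}
\begin{proof}
Let $s\in I_f$ and $d=\delta(f)$. By Lemma \ref{degree}, $s-1$ has rank at most one on $U_d$ and is zero on $U_e$ for $e<d$. Let $e>d$. Then $N^{(e)}$ fixes $f$, so it preserves $U'=U_e\cap fA$. If an element of $I_{f'}$ with $\delta(f')=e$ acted non-trivially on $U'$, then $f'\in U'$, which is absurd. So $N^{(e)}$ is trivial on $U'$. Since $(s-1)U_e\subseteq U'$, and $N^{(e)}$ has no non-zero fixed vector in $V^{(e)}$, the element $s$ acts trivially on $V^{(e)}$. This proves the second claim.

Let $g\in G$ have prime order $\ell\ne p$ and fix the point $x$, with maximal ideal $\mathfrak m$. Then $g$ acts non-trivially on some $G_x$-composition factor $M$ of $\mathfrak m/\mathfrak m^2$. Hence so does some $s\in I_f$ with $f\in\mathfrak m$. As $s$ is trivial modulo the submodule generated by $f$, the module $M$ is a $G_x$-composition factor of $U_{\delta(f)}$. It occurs in $V^{(\delta(f))}$, because $s$ acts non-trivially on it. So $g$ acts non-trivially on $V$, and the kernel of the semisimple module $V$ is $\Op(G)$. Finally, the group generated by the $I_f$ contains all $\ell$-subgroups for $\ell\ne p$, so its index is a power of $p$.
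\end{proof}

{\sl Until the end of Section 4 we assume that $\Op(G)=1$.} Every non-identity element of $I_f$ is then a reflection on $V$, so $I_f$ lies in a single component. Let $\F_i=\{f\in\F\ |\ I_f\le N_i\}$ and let $L_i\le A$ be the span of $\F_i$. We call $N_i$ \emph{embedded} if $L_i\cong V_i$ and a basis of $L_i$ is part of a regular system of parameters at some closed point $x$. In that case we identify $V_i$ with $L_i$.

\begin{lemma}\label{embedded}
Assume that $H^1(N_i,V_i^*)=0$ and that $V_i^Q=0$ for some $\ell$-subgroup $Q\le N_i$, $\ell\ne p$. Then $N_i$ is embedded.
\end{lemma}
\begin{proof}
Let $V_i\le V^{(d)}$. The preceding proof shows that $\delta(f)=d$ and $(s-1)U_d=kf$ for all $f\in\F_i$ and $1\ne s\in I_f$. So $N_i$ is trivial on $U_d/L_i$, and $V_i\cong U''/U'$ for $N_i$-submodules $U'\le U''\le L_i$. Each such $s$ acts non-trivially on $V_i$, whence $f\in U''\setminus U'$. Thus $U''=L_i$ and $N_i$ acts trivially on $U'$. By hypothesis $U'$ has a complement. This contains all $f\in\F_i$, so $U'=0$.

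Let $x$ be fixed by $Q$. Evaluation at $x$ is a $Q$-invariant linear form on $L_i$, hence zero, and so $N_i$ fixes $x$. The map $L_i\to\mathfrak m_x/\mathfrak m_x^2$ is injective or zero. In the second case $N_i$ would act trivially on $\mathfrak m_x/\mathfrak m_x^2$ and would be a $p$-group, which it is not.
\end{proof}

\begin{lemma}\label{classical}
If $p$ is odd, then every classical component is embedded or isomorphic to one of the Coxeter groups $S_5$, $S_6$, $W(E_6)$.
\end{lemma}
\begin{proof}
If $-1\in N_i$, then Lemma \ref{embedded} applies. So let $N_i$ be unitary or orthogonal. In the finite natural module the fixed space of a Sylow $2$-subgroup is non-degenerate. If it were non-zero, it would contain a non-isotropic vector $v$ with an orbit of odd length. But this orbit contains $-v$, so its length is even.

For odd $q$ and $n\ge3$ the first cohomology of $\SU_n(q)$ and $\Omega_n^\epsilon(q)$ on the natural module and its dual vanishes, except for $\Omega_3(5)$, $\Omega_4^-(3)$ and $\Omega_5(3)$ (\cite{JP}, \cite{MS} Theorem 6.1). These subgroups have index prime to $p$ in $N_i$. In the three exceptional cases the reflection groups not containing $-1$ are $S_5$, $S_6$ and $W(E_6)$.
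\end{proof}

\section{Freeness as an obstruction}

For a prime $f$ let $E_f\le\Fun(I_f,A_{(f)})$ be the $A_{(f)}$-span of the restrictions of the functions $\theta(a)$, $a\in A$. Put
$$E_i:=\{z\in\Fun(N_i,A)\ |\ (s\mapsto z(sg))\in E_f\ \text{ for all }f\in\F_i,\ g\in N_i\}.$$

\begin{lemma}\label{proj}
The $A$-module $E_i$ is projective.
\end{lemma}
\begin{proof}
Since $A^G$ is regular, $A$ is projective over it. So $E:=A\otimes_{A^G}A$ is projective over $A$, and Galois theory identifies it with $A\cdot\theta(A)\le\Fun(G,A)$. The evaluations of $E$ at $g$ and $h$ agree modulo a prime $f$ exactly if $I_fg=I_fh$. Hence $E_{(f)}$ is a product of copies of $E_f$, one for each coset. As $E$ is the intersection of the $E_{(f)}$, it is cut out in $\Fun(G,A)$ by the conditions $(s\mapsto z(sg))\in E_f$ for $f\in\F$ and $g\in G$. The restriction $E\to E_i$ therefore has a section: compose with the projection $N\to N_i$ and extend by zero to $G$.
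\end{proof}

\begin{prp}\label{necessary}
If $N_i$ is embedded and the $I_f$, $f\in\F_i$, are cyclic, then they form a free mirror system $\R$.
\end{prp}
\begin{proof}
Let $R=I_f$. Lemma \ref{newton} gives $E_f=A_{(f)}[\eta_R]$, and the intersection of this with $\Fun(R,A)$ is $A[\eta_R]$. So $E_i$ is the kernel of
$$\Fun(N_i,A)\to\bigoplus_{R,\,g}\Fun(R,A)/A[\eta_R].$$
This map is obtained by base change from the corresponding map over $S=\Sym(V_i)$, whose kernel is $Z(\R)$. The local ring $A_x$ is faithfully flat over $S_{S_+}$. By Lemma \ref{proj} the graded module $Z(\R)$ is free at $S_+$, hence free.
\end{proof}

We also need a local version. Let $N_i$ be embedded, $L\le V_i$ a subspace, $\Lambda$ the localization of $A_x$ at the prime $LA_x$, and $T=\langle I_f\ |\ f\in\F_i\cap L\rangle$. A basis of $L$ is a regular system of parameters of $\Lambda$, and the $f\in\F_i\setminus L$ are units. Hence $E_i\otimes_A\Lambda$ decomposes according to the cosets of $T$, and the algebra
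\begin{equation}\label{local}
E_T:=\{z\in\Fun(T,\Lambda)\ |\ (s\mapsto z(sg))\in E_f\ \text{ for }f\in\F_i\cap L,\ g\in T\}
\end{equation}
is a free $\Lambda$-module.

\begin{prp}\label{obstruction}
Let $p$ be odd and let $N_i$ be a symplectic or unitary component of dimension at least $6$. Then no $I_f$ with $f\in\F_i$ contains a transvection. In particular the symplectic case does not occur.
\end{prp}
\begin{proof}
Suppose otherwise. By Lemma \ref{classical}, $N_i$ is embedded. Let $\FF=\FF_q$ in the symplectic and $\FF=\FF_{q^2}$ in the unitary case; ``rational'' will refer to $\FF$. The group $N_i$ is transitive on rational isotropic lines. The stabilizer of such a line multiplies the parameter of its transvections by all squares of $\FF_q^\times$, and these generate $\FF_q$ additively. So for every rational isotropic $f$, the group $I_f$ consists of all $q$ elements of the corresponding transvection group.

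Choose a rational totally isotropic subspace $L$ with basis $y=(y_1,y_2,y_3)$, and dual vectors $x_1,x_2,x_3$ for the alternating or skew-hermitian form. Then $T$ is the additive group of $3\times3$ matrices $\sigma$ over $\FF$ with $\sigma_{ij}^q=\sigma_{ji}$, fixing $y$ and acting by $x_i\mapsto x_i+\sum_j\sigma_{ij}y_j$. For $0\ne w\in\FF^3$ we have $I_{w\cdot y}=\FF_q\sigma_w$, where $\sigma_w=(w_i^qw_j)$.

\emph{Step 1: a consequence of freeness.} The functions $h_i(\sigma)=\sum_j\sigma_{ij}y_j$ lie in $E_T$, and $u_i:=h_i^q-y_i^{q-1}h_i$ satisfy $\sum y_iu_i=0$. Since $E_T$ is free, $u_1=y_2z+y_3z'$ with $z,z'\in E_T$. Hence
\begin{equation}\label{cong}
z(\sigma)\equiv\sigma_{21}y_2^{q-1}-\sigma_{12}y_1^{q-1}\bmod y_3.
\end{equation}
Write $\Delta_\sigma z=z(\,\cdot+\sigma)-z$. A product of $m$ operators $s-1$ with $s\in I_f$ maps $A$ into $f^mA$, because $f=w\cdot y$ is fixed by $I_f$. Therefore, for all $\lambda_j\in\FF_q$ and $0\ne w_j\in\FF^3$,
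\begin{equation}\label{div}
\Delta_{\lambda_1\sigma_{w_1}}\cdots\Delta_{\lambda_m\sigma_{w_m}}z\quad\text{is divisible by}\quad(w_1\cdot y)\cdots(w_m\cdot y).
\end{equation}
Write $\hat\Lambda=K[[y_1,y_2,y_3]]$ with a field $K\ge k$. We replace $z$ by its component of degree $q-1$, and then by $-\sum_{\lambda\in\FF_q^\times}\lambda^{-1}z(\lambda\sigma)$. The resulting function $z:T\to K[y]_{q-1}$ still satisfies (\ref{cong}) and (\ref{div}), and $z(\lambda\sigma)=\lambda z(\sigma)$ for $\lambda\in\FF_q^\times$. We show that no such function exists.

\emph{Step 2: $z$ is $\FF_q$-linear.} Write $z$ as a polynomial with exponents less than $q$ in $\FF_q$-coordinates $c_j$ on $T$. Each monomial has degree $\equiv1\bmod q-1$, and is a product of factors $c_j^{p^i}$ with $p^i<q$, each occurring fewer than $p$ times. Let $m$ be the largest number of factors in a monomial of $z$. If $m=1$ we are done, so let $m\ge2$.

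Let $H_i$ be the $K$-span of the $c_j^{p^i}$. The $m$-fold difference of $z$ is multi-additive in the increments, and it has a non-zero component
$$\Psi\in H_{i_1}\otimes\dots\otimes H_{i_m}\otimes K[y]_{q-1},$$
where $\sum p^{i_j}$ is the degree of a monomial of $z$. Thus $\sum p^{i_j}\ge q$. The components are separated by scaling the arguments with $\FF_q^\times$, so $\Psi$ inherits (\ref{div}). There are more than $q-1$ rational lines in $\mathbb P^2$, so $\Psi$ is non-zero on one of them. For this step we choose the basis of $L$ so that this line is $y_3=0$.

On this line $\Psi$ vanishes if one argument is $\sigma_{(0,0,1)}$. It vanishes to order at least $j$ at a rational point $v$ if $j$ arguments lie in $T_v:=\langle\sigma_w\ |\ w\cdot v=0\rangle$. So it is a non-zero section of $(\M_{i_1}\otimes\dots\otimes\M_{i_m})(q-1)$, where $\M_i\le H_i\otimes\mathcal O_{\mathbb P^1}$ consists of the sections which vanish on $\sigma_{(0,0,1)}$ and, at each rational $v$, on $T_v$.

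Put $a=(y_2,-y_1)$. Grouping the matrix entries into blocks shows that $\M_i$ is a direct sum of sheaves
$$\{c\in\mathcal O^b\ |\ c\cdot\phi^{(p^i)}\text{ vanishes at all rational points}\}.$$
Here $\phi$ is $(a_1^2,a_1a_2,a_2^2)$ or $a$ in the symplectic case, and $(a_j^qa_l)_{j,l}$, $a$ or $a^{(q)}$ in the unitary case. The entries of $\phi$ are linearly independent forms of some degree $d$ without a common zero. So $\ker\phi$ is a sum of negative line bundles, and its Frobenius pull-back $\ker\phi^{(p^i)}$ is a sum of line bundles of degree at most $-p^i$. The quotient of our sheaf by this kernel has degree $dp^i-|\FF|-1$, which is at most $-p^i$ because $p^i\le q/3$. Hence the tensor product is an iterated extension of line bundles of degree at most $-\sum p^{i_j}\le-q$. Its twist by $q-1$ has no non-zero section, a contradiction.

\emph{Step 3: the symplectic case.} Now $z(\sigma_w)=c(w,y)$ is a quadratic form in $w$, divisible by $w\cdot y$ for rational $w$. The polynomial $C(y,y')=c(y\times y',y)$ has bidegree $(q+1,2)$ and vanishes for rational $y,y'$. As $q>2$, its coefficients with respect to $y'$ vanish on $\mathbb P^2(\FF_q)$. Hence
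$$C(y,y')=(y\times y^{(q)})\cdot b(y',y')$$
with a symmetric bilinear map $b:K^3\times K^3\to K^3$. Invariance under $y'\mapsto y'+\lambda y$ gives $y^{(q)}\cdot(b(y,y')\times y)=0$. The second factor has degree $2<q$ in $y$, so it is zero. Thus $b(y,y')$ is proportional to $y$, and by symmetry to $y'$, whence $C=0$. But (\ref{cong}) gives $C(y,e_3)\equiv-y_1y_2(y_2^{q-1}-y_1^{q-1})\bmod y_3$, a contradiction.

\emph{Step 4: the unitary case.} Now $z(\sigma)=\sum c_{ij}(y)\sigma_{ij}$ for a matrix $c(y)$. By (\ref{div}) and polarization, the forms $(y^{(q)}\times e_i)^Tc(y)(y\times e_j)$ vanish on $\mathbb P^2(\FF_{q^2})$. Their degree is $2q\le q^2$, so they are zero. Comparing degrees we find $c(y)(y\times e_j)=b_jy^{(q)}$ with $b_j\in K$. From $\sum y_j(y\times e_j)=0$ we get $b_j=0$. But by (\ref{cong}) the first entry of $c(y)(y\times e_3)$ is $y_1^q$ modulo $y_3$, a contradiction.
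\end{proof}

\section{Proofs of the main results}

We use the following result in the form recorded in \cite{Br}.

\begin{thm}(Kemper--Malle \cite{KM})\label{KM}
An irreducible reflection group whose ring of invariants is not polynomial is one of the following:
\begin{enumerate}
\item a classical group other than $\GU_3(q)$;
\item a symmetric group $S_m$ with $p\,|\,m$ and $m\ge5$;
\item $W(H_4)$, $G_{31}$, $W(E_7)$ or $W(E_8)$ with $p=3$, or $G_{32}$ or $W(E_8)$ with $p=5$;
\item $3\cdot{\rm PSU}_4(3)\cdot2$ with $p=2$.
\end{enumerate}
\end{thm}

\begin{prp}\label{assemble}
Let $G$ have a reflection datum. Assume that each component $N_i$ for which $\Sym(V_i)^{N_i}$ is not polynomial has even order and a graded model, and that $k^\times N_i$ has index prime to $p$ in the normalizer of $N_i$ in $\GL(V_i)$. Then $G$ is of polynomial type in at most $\log_r|G|$ variables.
\end{prp}
\begin{proof}
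The group $H=G/\Op(G)$ permutes the $V_i$. Take one $V_i$ from each orbit, with stabilizer $H_i$. If $\Sym(V_i)^{N_i}$ is polynomial, put $A_i=\Sym(V_i)$. The degrees of its basic invariants exceed $1$ and have product $|N_i|$, so $\dim V_i\le\log_r|N_i|$.

Otherwise the image of $H_i$ in $\GL(V_i)$, being an extension of $N_i$ by a $p$-group, equals $N_i$. Also $r=2$. So $H_i$ acts on a graded model $A_i$ of $N_i$, which by Lemma \ref{small} can be chosen with at most $\log_r|N_i|$ variables.

Let $A$ be the tensor product of the tensor induced algebras ${\rm Ind}_{H_i}^{\otimes H}(A_i)$ (\cite{FW2} Section 3). The group $N=\prod N_j$ acts on it factor by factor, so $A$ is a graded model of $N$ in at most $\log_r|N|$ variables. Now apply Lemmas \ref{above} and \ref{below}.
\end{proof}

All groups in Theorem \ref{KM} have even order. The condition on normalizers holds for classical groups if $p$ is odd, since the normalizer consists of scalar multiples of similitudes of the form. It holds in cases (2) and (3), except possibly for $S_6$ with $p=2$, because $p$ does not divide $|{\rm Out}(N_i)|$: in case (3) this group is a $2$-group (see \cite{MM}). The groups in (2) and (3) have graded models by Propositions \ref{coxeter} and \ref{springer}.

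\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{datum} only (3) $\Rightarrow$ (1) remains. The hypothesis excludes case (4) of Theorem \ref{KM}, the group $S_6\cong\Sp_4(2)$ for $p=2$, and all non-solvable classical components. The groups $\SU_3(2)$ and $\GO_4^+(2)$ are not generated by reflections. The other solvable groups in case (1) occur for $p=3$ and are reflection subgroups of $\GO_3(3)=W(B_3)$ or $\GO_4^+(3)=W(F_4)$. They are Coxeter groups, so Propositions \ref{coxeter} and \ref{assemble} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
``(3) $\Rightarrow$ (1)'': The classical components have graded models by Propositions \ref{free}, \ref{coxeter}, \ref{sp4} and Theorem \ref{model}. So Proposition \ref{assemble} applies, whatever $\Op(G)$ is.

``(1) $\Rightarrow$ (2)'' is clear.

``(2) $\Rightarrow$ (3)'': Take the datum of Theorem \ref{datum} and a classical component $N_i$ which is not isomorphic to a Coxeter group. It is embedded by Lemma \ref{classical}. If it is symplectic, then it is $\Sp_4(q)$ by Proposition \ref{obstruction}. Let it be orthogonal or unitary. The reflections with a given root generate a cyclic group, unless they are unitary transvections and $q>p$. If such a transvection belonged to some $I_f$, then $\dim V_i\le5$ by Proposition \ref{obstruction}, contrary to the hypothesis. So all $I_f$ with $f\in\F_i$ are cyclic, and Proposition \ref{necessary} applies.
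\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) is Proposition \ref{coxeter}. The positive statement of (2) follows from Dickson's theorem for ${\rm SL}_2(q)$ and from Proposition \ref{sp4}.

Let $G$ be one of the remaining groups, where $W(E_8)/\{\pm1\}=\GO_8^+(2)$, and suppose that $G$ is of regular type. We have $\Op(G)=1$. The group $N$ of Theorem \ref{datum} is directly indecomposable and has no non-trivial character in $k^\times$. So it is a single component, generated by transvections. By the classification of irreducible transvection groups \cite{Wa,Ka}, it is $G$ on its natural module, up to a field automorphism. In (2) this contradicts Proposition \ref{obstruction}.

For (3) we adapt the argument on vector invariants in \cite{CGHSW}. The natural module of $\GO_8^+(2)$ has trivial first cohomology \cite{JP,MS}, and a Sylow $5$-subgroup fixes no non-zero vector. So $N$ is embedded. Choose independent, mutually orthogonal rational vectors $y_0,\dots,y_3$, with $y_0$ non-singular and the others singular, and let $L$ be their span. It contains the eight roots $f_w=y_0+\sum w_iy_i$, $w\in\FF_2^3$, and these belong to $\F$ because all transvections are conjugate. Their transvections commute. The only further relation among these involutions is that their product is $1$, since the functions $1,w_i,w_iw_j$ span the functions of sum zero on $\FF_2^3$.

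Thus $E_T$ in (\ref{local}) consists of the functions of $\epsilon=(\epsilon_w)\in\FF_2^8$ which are invariant under adding $\mathbf 1=(1,\dots,1)$, and which modulo $f_w$ do not depend on $\epsilon_w$. Put $a_i=\epsilon_{e_i}f_{e_i}+\epsilon_0f_0$. Adding $\mathbf 1$ changes $a_i$ by $y_i$, so the entries $u_i$ of $(y_1,y_2,y_3)\times(a_1,a_2,a_3)$ lie in $E_T$. As $\sum y_iu_i=0$, freeness gives $u_1=y_2z+y_3z'$ with $z,z'\in E_T$. Hence $z-a_3=y_3c$ for a function $c:\FF_2^8\to\Lambda$. Modulo $f_w$ this function does not depend on $\epsilon_w$, so it is constant modulo the maximal ideal of $\Lambda$. But adding $\mathbf 1$ changes $c$ by $1$, a contradiction.
\end{proof}

\end{document}
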